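\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\bb}{{\mathbb{B}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\sph}{{\mathbb{S}}}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\escpr}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\graph}{graph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

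\begin{document}

\title[The minimization property of Pansu-Wulff shapes]{A short proof of the minimization property of Pansu-Wulff shapes in $\hh^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the sub-Finsler perimeter determined in the first Heisenberg group $\hh^1$ by a planar convex body $K$, not necessarily symmetric. Pozuelo and Ritor\'e proved that a set which lies in the vertical cylinder over a dilate of $K-K$, and contains a continuous graph spanning this cylinder, has at least the perimeter of the Pansu-Wulff shape of the same volume. We give an elementary proof of their theorem. The endpoints of the chords of $K$ define two planar vector fields of divergence one. Their difference lifts to a volume-preserving flow whose orbits run through the whole length of the cylinder, and the inequality holds because every orbit has to enter the set. Neither variation formulas nor curvature are used. We also find that the Pansu-Wulff shape has volume $6|K|^2$ and perimeter $8|K|^2$.
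\end{abstract}

\maketitle

\thispagestyle{empty}

\tableofcontents

\section{Introduction}

In this paper we give a short proof of an isoperimetric inequality of Pozuelo and Ritor\'e \cite{PR} in the first Heisenberg group $\hh^1$. A convex body $K\subset\rr^2$ with $0\in\intt(K)$ gives rise to a left-invariant sub-Finsler perimeter $|\ptl E|_K$. The natural candidate to minimize it under a volume constraint is the \emph{Pansu-Wulff shape} $\bb_K$. Its boundary is swept out by lifting horizontally the translates of $\ptl K$ that pass through the origin, and it projects onto the difference body $K_0=K-K$.

The main result of \cite{PR}, Theorem~6.3 there, concerns bodies of class $C^2_+$, that is, with $C^2$ boundary of positive curvature. It states that if
\begin{equation}
\label{eq:class}
\tag{*}
\graph(h)\subset E\subset rK_0\times\rr
\end{equation}
for some $r>0$ and some continuous $h:rK_0\to\rr$, then $E$ has at least the perimeter of the dilate of $\bb_K$ of volume $|E|$. We prove this in Theorem~\ref{thm:main} for every strictly convex $K$ with $C^1$ boundary, in the explicit form
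\[
|\ptl E|_K^4\ge\frac{512}{27}\,|K|^2\,|E|^3.
\]
Since a graph is a null set, the first inclusion in \eqref{eq:class} requires a choice of representative of $E$. As in \cite{R}, points of density zero are not counted as points of $E$; see Remark~\ref{rem:rep}.

The idea is the following. Every $z\neq 0$ in the interior of $K_0$ can be written in exactly two ways as a difference $q_\pm-p_\pm$ of points of $\ptl K$. The vector fields $q_\pm(z)$ take values in $K$, and a $2\times 2$ determinant shows that they have divergence $1$. At each boundary point of $E$ we test the perimeter with whichever of the two gives more. The result is $|E|$ plus the flux entering $E$ of the divergence-free horizontal field with components $q_+-q_-$. The orbits of this field climb from $t=-\infty$ to $t=+\infty$, so all of them cross the graph of $h$ and enter $E$. Their total flux is $2|K|^2$. Thus, when $r=1$,
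\[
|\ptl E|_K\ge |E|+2|K|^2,
\]
and the arithmetic-geometric mean inequality finishes the proof.

The fields $q_\pm$ are the calibrations of \cite{PR} written in planar terms, and the plan of first bounding perimeter minus volume is taken from \cite{R,PR}; Ritor\'e traces it back to Schwarz and Schmidt. In \cite{PR} the argument rests on the first variation formula, the computation of the mean curvature of $\ptl\bb_K$, its $C^2$ regularity at the poles, and a construction in which $E$ and $\bb_K$ are cut open and filled with solid cylinders. The determinant identity, the flow of $q_+-q_-$ and the closed formulas for $|\bb_K|$ and $|\ptl\bb_K|_K$ replace all of these steps, and no result of \cite{PR} is used. The facts we need on the covariogram of $K$ are due to Matheron \cite{M75,M86}, see also \cite[\S~3]{AB}, and we include their proofs.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the definitions, a standard smoothing lemma and the properties of chords. In Section~\ref{sec:shapes} we compute the volume and the perimeter of $\bb_K$, and in Section~\ref{sec:min} we prove the theorem. Section~\ref{sec:equality} is a supplement on uniqueness, which is announced in the abstract of \cite{PR} but is not part of the statement of Theorem~6.3 there. We prove it when the graph is interior to $E$.

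When $K$ is the unit disk, the isoperimetric property of $\bb_K$ was conjectured by Pansu \cite{P}. Danielli, Garofalo and Nhieu \cite{DGN} proved it in a class of sets bounded by two graphs over a disk, and Ritor\'e \cite{R} under condition \eqref{eq:class} with $h=0$. Other partial results are in \cite{RR,Mo,MR}. A recent preprint by Chen, Kao and Lien \cite{CKL} gives a proof of the full conjecture for the disk, by a much longer argument based on second variation estimates for Riemannian approximations. For symmetric $K$ of class $C^2_+$, Franceschi, Monti, Righini and Sigalotti \cite{FMRS} showed that isoperimetric sets with $C^2$ boundary are Pansu-Wulff shapes. As far as we know, the unrestricted problem for general $K$ is open, and we do not solve it here.

\section{Preliminaries}
\label{sec:prelim}

Throughout the paper $K\subset\rr^2$ is a strictly convex body with $C^1$ boundary and $0\in\intt(K)$. The Lebesgue measure of a set $A$ in $\rr^2$ or $\rr^3$ is $|A|$, and $c^+=\max\{c,0\}$. In the plane we write $J(x,y)=(-y,x)$ and $a\wedge a'=\escpr{Ja,a'}=\det(a,a')$.

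\subsection{The Heisenberg group $\hh^1$}

We write the points of $\hh^1=\rr^2\times\rr$ as $(z,t)$, with $z=(x,y)$, and the product as $(z,t)*(z',t')=(z+z',t+t'-z\wedge z')$. The vector fields
\[
X=\ptl_x+y\,\ptl_t,\qquad Y=\ptl_y-x\,\ptl_t,\qquad T=\ptl_t
\]
are left-invariant, and we declare them orthonormal. The $T$-component of a tangent vector $(\dot z,\dot t)$ is $\dot t+z\wedge\dot z$, and the vector is \emph{horizontal} if this number is zero. The horizontal gradient of a function is
\[
\nabla_Hf=(Xf,Yf)=\nabla_zf-(\ptl_tf)\,Jz.
\]

\subsection{Sub-Finsler perimeter}

Let $\norm{\xi}_*=\max_{a\in K}\escpr{a,\xi}$. The $K$-perimeter of a measurable set $E\subset\hh^1$ is
\[
|\ptl E|_K=\sup\bigg\{\int_E(XV_1+YV_2): V\in C^1_c(\hh^1,\rr^2),\ V(\hh^1)\subset K\bigg\}.
\]
It is invariant under left translations. The dilation $\delta_\la(z,t)=(\la z,\la^2t)$ multiplies perimeter by $\la^3$ and volume by $\la^4$. If $E$ is bounded by a $C^1$ surface $S$, the divergence theorem gives
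\begin{equation}
\label{eq:area}
|\ptl E|_K=\int_S\norm{N_H}_*\,dS,
\end{equation}
where $N_H$ consists of the $X$ and $Y$ components of the outer unit normal and $dS$ is the Riemannian area element. The formula remains true if $S$ has finitely many singular points, since cutting $V$ off in a Euclidean ball of radius $\eps$ produces an error $O(\eps^2)$.

\begin{remark}
\label{rem:rep}
Following \cite[\S~2.3]{R}, we always remove from a measurable set $E$ the points at which its Lebesgue density is zero. This changes neither volume nor perimeter. So $\graph(h)\subset E$ implies that $E$ has positive upper density at each point of the graph, and this is all we use. The graph may consist of interior points, or of points of density one, or it may run along a Lipschitz part of $\ptl E$. A convention of this kind is implicit in \cite{PR}. Without one, a flat graph could be added to any bounded set, and \eqref{eq:class} would impose no restriction on such sets.
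\end{remark}

The next lemma is the usual regularization by group convolution.

\begin{lemma}
\label{lem:approx}
Let $E\subset K_0\times\rr$ have finite volume and finite $K$-perimeter. There are smooth functions $0\le f_k\le 1$, with compact support in $\intt(K_0)\times\rr$, such that $f_k\to\chi_E$ in $L^1$ and almost everywhere, $f_k\to1$ at each interior point of $E$, and
\[
\limsup_{k\to\infty}\int_{\hh^1}\norm{-\nabla_Hf_k}_*\le|\ptl E|_K.
\]
\end{lemma}

\begin{proof}
Take $0<\la<1$ and a smooth $\eta\ge0$ of integral $1$ supported near the origin of $\hh^1$. The average of left translates $f=\int\eta(\mathbf{x})\,\chi_{\mathbf{x}*\delta_\la E}\,d\mathbf{x}$ is smooth. If the support of $\eta$ is small enough, that of $f$ projects into a compact subset of $\intt(K_0)$. For $V$ as in the definition of perimeter, left-invariance gives
\[
\int\escpr{V,-\nabla_Hf}=\int f\,(XV_1+YV_2)\le\la^3|\ptl E|_K.
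\]
Taking the supremum over $V$ we get $\int\norm{-\nabla_Hf}_*\le|\ptl E|_K$. Now multiply $f$ by $\psi(t/R)$, where $\psi\in C_c^\infty(\rr,[0,1])$ equals $1$ near $0$. As $f$ is integrable and $z$ is bounded on its support, the last integral increases by at most $O(1/R)$. Let $\la\to1$ and $R\to\infty$, shrink the support of $\eta$, and pass to a subsequence.
\end{proof}

\subsection{Chords of a convex body}

Let $U=\intt(K_0)\setminus\{0\}$. For a unit vector $e$, let $\ell_e(\sg)$ be the length of the chord $\{a\in K:a\wedge e=\sg\}$. On its support, the function $\ell_e$ is strictly concave and vanishes at both ends. Its maximum is attained at the only chord parallel to $e$ whose endpoints have parallel tangent lines.

A point $z=\rho e$, with $\rho>0$, belongs to $U$ if and only if $\rho<\max\ell_e$. In that case $\{\ell_e>\rho\}$ is an interval $(\sg_-,\sg_+)$, and the chords at the levels $\sg_\pm$ give the only two ways of writing
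\[
z=q_\pm(z)-p_\pm(z),\qquad p_\pm(z),\,q_\pm(z)\in\ptl K.
\]
The tangent lines at $p_\pm$ and $q_\pm$ are not parallel. So the inverse function theorem, applied to $(p,q)\mapsto q-p$ on $\ptl K\times\ptl K$, shows that $p_\pm$ and $q_\pm$ are $C^1$ in $U$. We define
\[
w=q_+-q_-,\qquad b=w\wedge z,\qquad g(z)=|K\cap(K+z)|.
\]
Thus $b$ is the area of the parallelogram spanned by the two chords, and $g$ is the \emph{covariogram} of $K$. Slicing by lines parallel to $e$ we get
\begin{equation}
\label{eq:gb}
g(\rho e)=\int_\rr(\ell_e-\rho)^+\,d\sg,\qquad
b(\rho e)=\rho\,(\sg_+-\sg_-)=-\rho\,\frac{\ptl}{\ptl\rho}\,g(\rho e)>0.
\end{equation}

\begin{lemma}
\label{lem:chords}
With this notation:
\begin{enumerate}
\item $\divv q_+=\divv q_-=1$ in $U$.
\item $g$ is constant along the integral curves of $w$, and its level sets in $U$ are compact.
\item $\int_Ug=|K|^2$ and $\int_Ub=2|K|^2$.
\end{enumerate}
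\end{lemma}

\begin{proof}
The maps $q_\pm$ and $p_\pm=q_\pm-z$ take values in a curve, so their Jacobians vanish. Hence
\[
0=\det(Dq_\pm-I)=\det Dq_\pm-\divv q_\pm+1=1-\divv q_\pm,
\]
which is (1).

The curves $\ptl K$ and $\ptl K+z$ meet only at $q_+$ and $q_-$, and they do so transversally. If $K+z$ moves with velocity $a$, the area of $K\cap(K+z)$ changes at a rate equal to the flux of the constant field $a$ through the arc $K\cap(\ptl K+z)$. This arc joins $q_-$ to $q_+$, so the flux is $\pm\,a\wedge w$, which vanishes for $a=w$. Moreover, $g$ is continuous on $\rr^2$ and $U=\{0<g<|K|\}$. This proves (2).

Finally, $\int g=\int\chi_K*\chi_{-K}=|K|^2$, with the Euclidean convolution. By \eqref{eq:gb}, on each ray from the origin we have $\int b\,\rho\,d\rho=-\int\rho^2\,\ptl_\rho g\,d\rho=2\int g\,\rho\,d\rho$, and (3) follows.
\end{proof}

\section{Volume and perimeter of the Pansu-Wulff shapes}
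\label{sec:shapes}

Let $\ga:\rr\to\ptl K$ be a clockwise arc-length parameterization, of period $L$. The outer unit normal of $K$ at $\ga$ is $J\dot\ga$. For $v\le u\le v+L$ we define $\Psi(u,v)=(z,t)$ by
\begin{equation}
\label{eq:param}
z=\ga(u)-\ga(v),\qquad t=-\int_v^u\big(\ga(s)-\ga(v)\big)\wedge\dot\ga(s)\,ds.
\end{equation}
The curve $u\mapsto\Psi(u,v)$ is the horizontal lifting of $\ptl K-\ga(v)$ that starts at the origin.

\begin{definition}[\cite{PR}]
The \emph{Pansu-Wulff sphere} $\sph_K$ is the image of $\Psi$. The \emph{Pansu-Wulff shape} $\bb_K$ is the region it encloses.
\end{definition}

By Green's formula, $t$ is twice the area between the arc $\ga([v,u])$ and its chord. Hence $\sph_K$ has two points over each $z=\rho e\in U$, at the heights
\begin{equation}
\label{eq:heights}
t_\pm(z)=2\int_{-\infty}^{\sg_\pm}\ell_e\,d\sg.
\end{equation}
These functions extend continuously to $K_0$. They agree on $\ptl K_0$, and at $z=0$ they give the \emph{poles} $(0,0)$ and $(0,2|K|)$. So $\bb_K=\{(z,t):z\in K_0,\ t_-(z)\le t\le t_+(z)\}$.

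\begin{proposition}
\label{prop:values}
We have $|\bb_K|=6|K|^2$ and $|\ptl\bb_K|_K=8|K|^2$.
\end{proposition}

\begin{proof}
Equations \eqref{eq:gb} and \eqref{eq:heights} give $t_+-t_-=2(g+b)$, so the volume is given by Lemma~\ref{lem:chords}(3).

The vector $\ptl_u\Psi$ is horizontal, with components $\dot\ga(u)$. By \eqref{eq:param}, the $T$-component of $\ptl_v\Psi$ is
\begin{equation}
\label{eq:vertical}
\ptl_vt+z\wedge\ptl_vz=-2\,z\wedge\dot\ga(v),
\end{equation}
and $z\wedge\dot\ga(v)=\escpr{\ga(v)-\ga(u),J\dot\ga(v)}>0$ for $v<u<v+L$ by strict convexity. Thus $\Psi$ is an immersion there. As $(z,t)$ determines the chord, $\sph_K$ is an embedded $C^1$ surface away from the poles. Taking the cross product of $\ptl_u\Psi$ and $\ptl_v\Psi$ in the frame $X,Y,T$, we find
\[
N_H\,dS=2\,\big(z\wedge\dot\ga(v)\big)\,J\dot\ga(u)\,du\,dv
\]
up to a global sign. The sign is correct: at the point of $\bb_K$ where $x$ is largest, $\ga(u)$ is the rightmost point of $K$ and $N_H=(1,0)=J\dot\ga(u)$.

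Now $\norm{J\dot\ga}_*=\escpr{\ga,J\dot\ga}$, and $\int_0^L\escpr{\ga-a,J\dot\ga}=2|K|$ for any fixed $a\in\rr^2$. So \eqref{eq:area} and periodicity give
\[
|\ptl\bb_K|_K=2\int_0^L\escpr{\ga(u),J\dot\ga(u)}\int_0^L\escpr{\ga(v)-\ga(u),J\dot\ga(v)}\,dv\,du=8|K|^2.\qedhere
\]
\end{proof}

\section{Minimization property of the Pansu-Wulff shapes}
\label{sec:min}

On $U\times\rr$ we consider the horizontal vector field
\[
Z=w_1X+w_2Y=w_1\,\ptl_x+w_2\,\ptl_y+b\,\ptl_t.
\]
Let $s\mapsto\Phi(z,s)$ be its orbit with $\Phi(z,0)=(z,0)$.

\begin{lemma}
\label{lem:flow}
Each orbit of $Z$ is defined for all $s\in\rr$, and along it $t$ increases from $-\infty$ to $+\infty$. The map $\Phi$ is a $C^1$ diffeomorphism of $U\times\rr$ whose Jacobian at $(z,s)$ is $b(z)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chords}(2), the projection of an orbit stays in a compact subset of $U$, where $b$ lies between two positive constants. This proves the first assertion. In particular each orbit meets $\{t=0\}$ exactly once, so $\Phi$ is bijective. Its Jacobian is $b(z)$ at $s=0$, and it does not depend on $s$ because $\divv Z=\divv q_+-\divv q_-=0$.
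\end{proof}

\begin{theorem}
\label{thm:main}
Let $K\subset\rr^2$ be a strictly convex body with $C^1$ boundary and $0\in\intt(K)$. Let $r>0$ and let $h:rK_0\to\rr$ be continuous. If $E\subset\hh^1$ has finite volume and finite $K$-perimeter and, with the convention of Remark~\ref{rem:rep},
\[
\graph(h)\subset E\subset rK_0\times\rr,
\]
then
\begin{equation}
\label{eq:main}
|\ptl E|_K\ge|\ptl\bb_E|_K,
\end{equation}
where $\bb_E$ is the dilate of $\bb_K$ with $|\bb_E|=|E|$.
\end{theorem}

\begin{proof}
After a dilation we may assume that $r=1$.

\emph{Step 1. Every smooth $f\ge0$ with compact support in $\intt(K_0)\times\rr$ satisfies}
\begin{equation}
\label{eq:functional}
\int_{\hh^1}\norm{-\nabla_Hf}_*\ge\int_{\hh^1}f+\int_Ub(z)\,\max_{s\in\rr}f(\Phi(z,s))\,dz.
\end{equation}

Since $q_+$ and $q_-=q_+-w$ belong to $K$, on $U\times\rr$ we have
\begin{equation}
\label{eq:pointwise}
\norm{-\nabla_Hf}_*\ge\max_\pm\,\escpr{q_\pm,-\nabla_Hf}=\escpr{q_+,-\nabla_Hf}+(Zf)^+.
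\end{equation}
Let $m(z)=\int_\rr f(z,t)\,dt$, so that $\int_\rr\nabla_Hf\,dt=\nabla m$. By Lemma~\ref{lem:chords}(1),
\begin{equation}
\label{eq:parts}
\int_{U\times\rr}\escpr{q_+,-\nabla_Hf}=-\int_U\escpr{q_+,\nabla m}=\int_Um=\int_{\hh^1}f.
\end{equation}
There is no boundary term at $z=0$, because the flux of the bounded field $mq_+$ through a circle of radius $\eps$ is $O(\eps)$. On the other hand, Lemma~\ref{lem:flow} gives
\[
\int_{U\times\rr}(Zf)^+=\int_Ub(z)\int_\rr\Big(\frac{\ptl}{\ptl s}f(\Phi(z,s))\Big)^+ds\,dz.
\]
Along each orbit $f$ has to rise from $0$ to its maximum, so the inner integral is at least that maximum. This proves \eqref{eq:functional}.

\emph{Step 2. For almost every $z\in U$, the set $\{s:\Phi(z,s)\in E\}$ has positive measure.}

Let $A$ be the set of $z\in U$ for which it has measure zero. If $|A|>0$, choose a density point $z_0\in A$. As $\Phi^{-1}(E)\cap(A\times\rr)$ is a null set, $\Phi^{-1}(E)$ has density zero at every point $(z_0,s)$. Diffeomorphisms preserve this property, so $E$ has density zero at every point of the orbit $\Phi(z_0,\cdot)$. But $h$ is continuous and bounded, so $t-h$ vanishes somewhere on this orbit by Lemma~\ref{lem:flow}. This contradicts $\graph(h)\subset E$.

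\emph{Step 3. Conclusion.}

Take $f_k$ as in Lemma~\ref{lem:approx}. For almost every $z\in U$ we have $f_k\to\chi_E$ almost everywhere on the orbit $\Phi(z,\cdot)$, and so $\max_sf_k(\Phi(z,s))\to1$ by Step~2. Passing to the limit in \eqref{eq:functional} and using Lemma~\ref{lem:chords}(3), we obtain
\begin{equation}
\label{eq:linear}
|\ptl E|_K\ge|E|+2|K|^2.
\end{equation}
Write $\bb_E=\delta_\la\bb_K$. By Proposition~\ref{prop:values} we have $|E|=6|K|^2\la^4$, and the arithmetic-geometric mean inequality yields
\[
|\ptl E|_K\ge2|K|^2\,(3\la^4+1)\ge8|K|^2\la^3=|\ptl\bb_E|_K.\qedhere
\]
\end{proof}

\begin{remark}
The graph enters only in Step~2. Hence \eqref{eq:main} holds for every $E\subset K_0\times\rr$ of finite volume that meets almost every orbit of $Z$ in a set of positive length. This condition does not depend on the representative of $E$.
\end{remark}

\section{The equality case}
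\label{sec:equality}

This section is not needed for Theorem~\ref{thm:main}.

\begin{proposition}
In the situation of Theorem~\ref{thm:main}, assume that $K$ is of class $C^2_+$ and that the graph of $h$ over $\intt(rK_0)$ lies in the interior of $E$. If equality holds in \eqref{eq:main}, then $E$ is a vertical translate of $\delta_r\bb_K$ up to a null set.
\end{proposition}

\begin{proof}
We take $r=1$ and work in $U\times\rr$. By Step~3, we have $\la=1$ and equality in \eqref{eq:linear}. Let
\[
d_k=\norm{-\nabla_Hf_k}_*-\escpr{q_+,-\nabla_Hf_k}=\max_{a\in K}\,\escpr{a-q_+,-\nabla_Hf_k}.
\]
Then $d_k\ge(Zf_k)^+$ by \eqref{eq:pointwise}, and $\limsup\int d_k\le2|K|^2$ by \eqref{eq:parts}. At the first point where an orbit meets the graph we have $f_k\to1$, so Fatou's lemma gives $\liminf\int_{\{t<h\}}d_k\ge\int_Ub=2|K|^2$. Hence $\int_{\{t>h\}}d_k\to0$.

It follows that the vector measure $-\nabla_H\chi_E$ satisfies $\escpr{a-q_+,-\nabla_H\chi_E}\le0$ in $\{t>h\}$ for every $a\in K$. Let $F=E\cup\{t\le h\}$. Since $\chi_F=1$ near $\{t\le h\}$, in all of $U\times\rr$ the measure $-\nabla_H\chi_F$ is a non-negative multiple of the outer normal of $K$ at $q_+$.

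We use the $C^2$ coordinates $(u,v,\tau)$ given by $q_+=\ga(u)$, $p_+=\ga(v)$ and $\tau=t-t_+(z)$. For each $v\in\rr/L\mathbb{Z}$, the variable $u$ runs over an interval ending at $v+L$, namely the one on which $\dot\ga(v)\wedge\dot\ga(u)>0$. By \eqref{eq:vertical}, the vector fields
\[
\ptl_u,\qquad\ptl_v+2\big(z\wedge\dot\ga(v)\big)\,\ptl_\tau
\]
are horizontal, with components $\dot\ga(u)$ and $-\dot\ga(v)$. Their scalar products with the normal $J\dot\ga(u)$ are zero and positive, respectively. Therefore $\chi_F$ depends only on $(v,\tau)$, and
\[
\ptl_v\chi_F+2\big(z\wedge\dot\ga(v)\big)\,\ptl_\tau\chi_F\le0
\]
in the sense of distributions. Letting $u\to v+L$, so that $z\to0$, we get $\ptl_v\chi_F\le0$. By periodicity $\ptl_v\chi_F=0$, and then $\ptl_\tau\chi_F\le0$. So, up to a null set, $F=\{t\le t_++c_+\}$ for a constant $c_+$, which is finite because $F\supset\{t\le h\}$ and $|E|<\infty$.

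The same argument, with $q_-$ in place of $q_+$ and the orbits reversed, gives $E\cup\{t\ge h\}=\{t\ge t_-+c_-\}$. Hence $E=\{t_-+c_-\le t\le t_++c_+\}$ up to a null set, and $|E|=|\bb_K|$ forces $c_+=c_-$.
\end{proof}

\end{document}
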